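\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\wt}{\mathbf{wt}}
\newcommand{\OA}{\mathbf{OA}}
\newcommand{\setF}{\mathbb{F}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{assumptions}{Assumptions}

\begin{document}

\title[The MMS Star Property for Partial Geometries]{A Short Proof of the Manickam-Mikl\'os-Singhi Property for Partial Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Ihringer and Meagher on the Manickam-Mikl\'os-Singhi (MMS) property for partial geometries. The proof also improves their bound: if $t>(s+4)(\alpha-1)$, then every zero-sum weighting of the points of a partial geometry of order $(s,t,\alpha)$ has at least $t+1$ nonnegative lines.
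\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how few lines of a partial geometry can have nonnegative weight when the weights of the points add up to zero. The model for this question is a conjecture about sets from 1988.

\begin{conjecture*}[Manickam, Mikl\'os, and Singhi \cite{MM,MS}]
Suppose that $n\geq 4k$ and that $f\colon\{1,\dots,n\}\to\setR$ has sum zero. Then $f$ has a nonnegative sum on at least $\binom{n-1}{k-1}$ of the $k$-subsets of $\{1,\dots,n\}$.
\end{conjecture*}

Alon, Huang, and Sudakov \cite{AHS} proved this for $n\geq 33k^2$, and Chowdhury, Sarkis, and Shahriari \cite{CSS} for $n\geq 8k^2$. Pokrovskiy \cite{Pok} reached a bound that is linear in $k$. Proofs of the full conjecture have just appeared in preprints by Fan and Chen \cite{FC}, by Iarovikova, Kupavskii, and Tian \cite{IKT}, and by Wen and Lv \cite{WL}.

These results concern complete hypergraphs. In general, a hypergraph has the \textit{MMS star property} if, for every zero-sum weighting of its vertices, the number of edges of nonnegative weight is at least the minimum degree. Huang and Sudakov \cite{HS} established this property for $k$-uniform hypergraphs with equal codegrees on more than $10k^3$ vertices, and further examples are given by D\v{z}avoronok \cite{Dza}. For partial geometries, the best result that we know of is the following.

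\begin{theorem*}[{Ihringer and Meagher \cite[Theorem 1.1]{IM}}]
There is a function $g(s,\alpha)\in o(\sqrt{s\alpha^2})$ such that every partial geometry of order $(s,t,\alpha)$ with
\[
t>s\alpha+\sqrt{2s\alpha^2}+g(s,\alpha)
\]
has the MMS star property.
\end{theorem*}

In Section~\ref{sec:bound} we give a short, self-contained proof of a stronger statement.

\begin{theorem}\label{thm:main}
Suppose that $(\cP,\cL)$ is a partial geometry of order $(s,t,\alpha)$ with
\[
t>(s+4)(\alpha-1)+1,
\]
and that $f\colon\cP\to\setR$ has sum zero. Then at least $t+1$ lines $\ell\in\cL$ satisfy $\sum_{p\in\ell}f(p)\geq0$.
\end{theorem}

Every partial geometry has $\alpha\leq s+1$, so $(s+4)(\alpha-1)+1<s\alpha+3\alpha$. As $3\alpha/\sqrt{s\alpha^2}=3/\sqrt{s}$, the theorem of Ihringer and Meagher follows with $g(s,\alpha)=3\alpha$, and its square root term can be deleted. In Section~\ref{sec:explicit} we remove the summand $+1$ from Theorem~\ref{thm:main} and check that the explicit bound behind their theorem is also recovered, for all parameters.

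Two ideas in our proof come from \cite{IM}. The first is to apply an eigenvalue identity (Lemma~\ref{lem:identity} below) to a line of largest weight; arguments of this type go back to Bier and Delsarte \cite{BD}, see also \cite{CSS}. The second is to examine the lines that meet two negative lines through a common point. Our Lemma~\ref{lem:many} is a shortened form of this argument from \cite[Lemmas 3.1 and 3.10]{IM}. Comparing the negative members of a star with the nonnegative sets outside it is also standard, see \cite{AHS}.

The new step is the double count in Lemma~\ref{lem:count}, applied at a point that is found by averaging. The proof in \cite{IM} passes through ten auxiliary results. It bounds the second largest line weight, shows that the two heaviest lines meet, counts their common nonnegative neighbours, and estimates the weights of individual lines on and off their common point. None of these four steps is needed here, and $\alpha=1$ needs no separate proof.

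\section{Preliminaries}\label{sec:prelim}

Let $s$, $t$ and $\alpha$ be positive integers. A \textit{partial geometry} $(\cP,\cL)$ of order $(s,t,\alpha)$ consists of a finite nonempty set $\cP$ of points and a family $\cL$ of subsets of $\cP$, called lines, with the following properties.
\begin{enumerate}
\item[i.] There are $s+1$ points on each line and $t+1$ lines through each point.
\item[ii.] Two distinct lines share at most one point.
\item[iii.] If a point $q$ is not on a line $\ell$, then exactly $\alpha$ of the lines through $q$ meet $\ell$.
\end{enumerate}
The $\alpha$ lines in the last condition meet $\ell$ in different points, so $\alpha\leq s+1$. We write $N(\ell)$ for the set of lines that meet $\ell$, \emph{including $\ell$ itself}, and we put
\[
d=t+1-\alpha.
\]

Fix a function $f\colon\cP\to\setR$ with sum zero. The \textit{weight} of a line $\ell$ is $\wt(\ell)=\sum_{q\in\ell}f(q)$, and $\ell$ is called \textit{negative} or \textit{nonnegative} according to its weight. For a set $X$ of lines, let
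\[
\wt^+(X)=\sum_{\ell\in X}\max\{\wt(\ell),0\},\qquad
\wt^-(X)=\sum_{\ell\in X}\max\{-\wt(\ell),0\}.
\]
The weights of all the lines add up to $(t+1)\sum_{q\in\cP}f(q)=0$, so we may define
\[
P=\wt^+(\cL)=\wt^-(\cL).
\]

The next identity is \cite[Lemma 2.1]{IM} in this notation.

\begin{lemma}\label{lem:identity}
Every line $\ell$ satisfies
\[
\wt^+(N(\ell))-\wt^-(N(\ell))=d\,\wt(\ell).
\]
In particular, $d\,|\wt(\ell)|\leq P$.
\end{lemma}

\begin{proof}
The lines of $N(\ell)$ cover each point of $\ell$ exactly $t+1$ times and every other point exactly $\alpha$ times. The sum of $f$ outside $\ell$ is $-\wt(\ell)$, so these lines have total weight $(t+1-\alpha)\wt(\ell)$. For the last claim, note that both terms on the left lie between $0$ and $P$.
\end{proof}

\section{A general bound for partial geometries}\label{sec:bound}

In this section we prove Theorem~\ref{thm:main} by bounding $t$ for a weighting with too few nonnegative lines. Such a weighting has a negative line through every point. Hence it also has a line of positive weight, and after rescaling $f$ we are in the following situation.

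\begin{assumptions}\leavevmode
\begin{enumerate}
\item[(i)] At most $t$ lines are nonnegative.
\item[(ii)] The largest weight of a line is $1$.
\item[(iii)] $t>(s+4)(\alpha-1)$, that is, $d-1\geq(s+3)(\alpha-1)$.
\end{enumerate}
\end{assumptions}

Let $\ell_1$ be a line of weight $1$. It meets a negative line, so Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:P}
P\geq\wt^+(N(\ell_1))>d.
\end{equation}
Thus the nonnegative lines of $N(\ell_1)$ other than $\ell_1$ have total weight greater than $d-1$. Choose a point $p$ of $\ell_1$ whose lines account for at least a fraction $1/(s+1)$ of this total. Let $S$ be the set of all lines through $p$, and put $a=\wt^+(S)$. Then
\begin{equation}\label{eq:a}
a>1+\frac{d-1}{s+1}\geq\alpha+\frac{2(\alpha-1)}{s+1}.
\end{equation}
Let $m$ be the number of negative lines through $p$. There are $t+1-m$ nonnegative lines through $p$, so at most $m-1$ nonnegative lines miss $p$. Each has weight at most $1$, and therefore
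\begin{equation}\label{eq:off}
P-a\leq m-1.
\end{equation}

Our first lemma says that $a$ and $m$ cannot both be much larger than $\alpha$.

\begin{lemma}\label{lem:count}
We have $(a-\alpha)(m-\alpha)\leq\alpha(\alpha-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:identity}, $d\,\wt(\ell)\leq\wt^+(N(\ell))$. Add these inequalities over the $t+1-m$ nonnegative lines $\ell$ through $p$. On the right, a line through $p$ is counted $t+1-m$ times, and any other line at most $\alpha$ times. Hence
\[
da\leq(t+1-m)a+\alpha(P-a).
\]
With \eqref{eq:off} this gives $(m-\alpha)a\leq\alpha(m-1)$. Now subtract $(m-\alpha)\alpha$ from both sides.
\end{proof}

\begin{lemma}\label{lem:many}
We have $m>\alpha$.
\end{lemma}

\begin{proof}
Suppose that $m\leq\alpha$; by (iii), also $m\leq d$. If $h$ is a negative line through $p$, then $S\subseteq N(h)$, so Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:h}
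a+d\,|\wt(h)|\leq\wt^-(N(h)).
\end{equation}
Let $h_1$ be a line of smallest weight through $p$. It is negative, so \eqref{eq:h} shows that $a<P$, and then $m\geq2$ by \eqref{eq:off}. Let $h_2$ be a second negative line through $p$.

We have $N(h_1)\cap N(h_2)=S\cup T$, where $T$ is the set of lines that meet $h_1$ and $h_2$ but miss $p$. Each of the $s$ points of $h_1\setminus\{p\}$ lies on $\alpha-1$ lines of $T$, so $|T|=s(\alpha-1)$. Using \eqref{eq:h}, then inclusion and exclusion, and then the bound $|\wt(\ell)|\leq P/d$ for $\ell\in T$, we get
\begin{align*}
2a+d\,|\wt(h_1)|&\leq\wt^-(N(h_1))+\wt^-(N(h_2))\\
&\leq P+\wt^-(S)+\wt^-(T)\\
&\leq P+m\,|\wt(h_1)|+s(\alpha-1)P/d.
\end{align*}
As $m\leq d$, the terms with $h_1$ can be dropped. By \eqref{eq:P} and (iii), what remains gives
\[
2(P-a)\geq\frac{P}{d}\bigl(d-s(\alpha-1)\bigr)>3(\alpha-1).
\]
But $P-a\leq\alpha-1$ by \eqref{eq:off}, a contradiction.
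\end{proof}

Since $\alpha+3\leq s+4$, Theorem~\ref{thm:main} is a consequence of the next proposition.

\begin{proposition}\label{prop:main}
If $t>(s+4)(\alpha-1)$ and the MMS star property fails, then
\[
t\leq(\alpha+3)(\alpha-1)+1.
\]
\end{proposition}

\begin{proof}
Put $x=a-\alpha$ and $y=m-\alpha$. Both are positive, by \eqref{eq:a} and Lemma~\ref{lem:many}, while $xy\leq\alpha(\alpha-1)$ by Lemma~\ref{lem:count}. So $\alpha\geq2$, and \eqref{eq:a} gives $x>\alpha/(s+1)$. It follows that $y<(s+1)(\alpha-1)$.

Let $L=d+1-2\alpha$. By (iii) we have $L\geq(s+1)(\alpha-1)$, so the integer $y$ satisfies $1\leq y\leq L-1$. By \eqref{eq:off} and \eqref{eq:P} we have $x+y\geq P+1-2\alpha>L$. Therefore
\[
\alpha(\alpha-1)\geq xy>(L-y)y\geq L-1.
\]
Thus the integer $L=t-1-3(\alpha-1)$ is at most $\alpha(\alpha-1)$, as claimed.
\end{proof}

\section{Explicit bounds for designs and orthogonal arrays}\label{sec:explicit}

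In this section we compare our bound with the explicit results of \cite{IM}. We first gain one more value of $t$, which matters only for the comparison at the smallest parameters.

\begin{corollary}\label{cor:sharp}
Every partial geometry with $t>(s+4)(\alpha-1)$ has the MMS star property.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:main}, a counterexample has $\alpha\geq 2$ (see the proof), $\alpha=s+1$ and $t=(\alpha+3)(\alpha-1)+1$. Any two points are then on a common line, so there are $1+s(t+1)$ points. Counting incident point-line pairs gives
\[
\alpha|\cL|=(t+1)\bigl(1+s(t+1)\bigr)\equiv-2\pmod{\alpha},
\]
because $s\equiv t+1\equiv-1\pmod\alpha$. Hence $(s,t,\alpha)=(1,6,2)$, and the lines are the edges of the complete graph on $8$ points. Identify the points with $\setF_2^3$. The sets $\{\{q,q+c\}:q\in\setF_2^3\}$ with $c\neq0$ are seven disjoint perfect matchings. Each has total weight zero, so each contains a nonnegative line. This gives $t+1=7$ nonnegative lines.
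\end{proof}

For $\alpha=1$ the corollary covers every generalized quadrangle, which is \cite[Theorem 2.2]{IM}. For $\alpha\geq2$, the bound of \cite[Proposition 3.11]{IM} for a partial geometry without the MMS star property is
\[
t<s(\alpha-1)+\tfrac12\bigl(\sqrt{\Delta}+4\alpha-5\bigr),\qquad
\Delta=8\alpha(\alpha-1)s+20\alpha^2-36\alpha+9.
\]
Here $\Delta-(4\alpha-3)^2=4\alpha\bigl(2s(\alpha-1)+\alpha-3\bigr)>0$, so this upper bound always exceeds $(s+4)(\alpha-1)$. Thus it also follows from Corollary~\ref{cor:sharp}.

A $2$-$(v,k,1)$ design with $v>k\geq2$ is a partial geometry of order $(k-1,\frac{v-k}{k-1},k)$, so it has the MMS star property whenever
\[
v>(k+3)(k-1)^2+k.
\]
An orthogonal array $\OA(k,n)$ with $k\geq2$ rows and $n\geq2$ symbols is a partial geometry of order $(k-1,n-1,k-1)$ whose lines are the columns. It has the MMS star property whenever
\[
n>(k+3)(k-2)+1.
\]

For each prime power $q$, Ihringer and Meagher \cite[Lemma 4.5]{IM} give a $2$-$(q^3+q^2+q+1,q+1,1)$ design for which the property fails. These designs have $t=(s+1)(\alpha-1)$, so for their values of $s$ and $\alpha$ the bound in Corollary~\ref{cor:sharp} is within $3(\alpha-1)$ of the best possible.

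\section{Further work}

The constant $4$ in Corollary~\ref{cor:sharp} cannot be replaced by a number below $2$. Indeed, the complete graph on five points is a partial geometry of order $(1,3,2)$, and the weights $2,2,2,-3,-3$ leave only three nonnegative lines.

\begin{question}
Does every partial geometry with $t>(s+2)(\alpha-1)$ have the MMS star property?
\end{question}

We have not considered the strict MMS star property, which is the subject of the separate result \cite[Proposition 3.12]{IM}. If $t+1$ nonnegative lines are allowed, then \eqref{eq:off} weakens to $P-a\leq m$, and the proof of Lemma~\ref{lem:many} no longer finds a second negative line through $p$.

\begin{question}
Is there an equally short argument, under a similar bound on $t$, which shows that if exactly $t+1$ lines are nonnegative, then they pass through a common point?
\end{question}

\begin{thebibliography}{99}

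\bibitem{AHS}
N.~Alon, H.~Huang, and B.~Sudakov,
Nonnegative $k$-sums, fractional covers, and probability of small deviations,
\textit{J. Combin. Theory Ser. B} 102 (2012), 784--796.

\bibitem{BD}
T.~Bier and P.~Delsarte,
Some bounds for the distribution numbers of an association scheme,
\textit{European J. Combin.} 9 (1988), 1--5.

\bibitem{CSS}
A.~Chowdhury, G.~Sarkis, and S.~Shahriari,
The Manickam-Mikl\'os-Singhi conjectures for sets and vector spaces,
\textit{J. Combin. Theory Ser. A} 128 (2014), 84--103.

\bibitem{Dza}
A.~D\v{z}avoronok,
The Manickam-Mikl\'os-Singhi property in graphs and hypergraphs,
arXiv:2605.22708 (2026).

\bibitem{FC}
L.~Fan and Y.~Chen,
A proof of the Manickam-Mikl\'os-Singhi conjecture,
arXiv:2611.41040 (2026).

\bibitem{HS}
H.~Huang and B.~Sudakov,
The minimum number of nonnegative edges in hypergraphs,
\textit{Electron. J. Combin.} 21(3) (2014), P3.7.

\bibitem{IKT}
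E.~Iarovikova, A.~Kupavskii, and A.~Tian,
Proof of the MMS conjecture,
arXiv:2612.08455 (2026).

\bibitem{IM}
F.~Ihringer and K.~Meagher,
Manickam-Mikl\'os-Singhi conjectures on partial geometries,
arXiv:1606.06275 (2016); \textit{Des. Codes Cryptogr.}, doi:10.1007/s10623-017-0397-6. Numbering follows the arXiv version.

\bibitem{MM}
N.~Manickam and D.~Mikl\'os,
On the number of non-negative partial sums of a non-negative sum,
in \textit{Combinatorics (Eger, 1987)}, Colloq. Math. Soc. J\'anos Bolyai 52, North-Holland, 1988, 385--392.

\bibitem{MS}
N.~Manickam and N.~M.~Singhi,
First distribution invariants and EKR theorems,
\textit{J. Combin. Theory Ser. A} 48 (1988), 91--103.

\bibitem{Pok}
A.~Pokrovskiy,
A linear bound on the Manickam-Mikl\'os-Singhi conjecture,
\textit{J. Combin. Theory Ser. A} 133 (2015), 280--306.

\bibitem{WL}
J.~Wen and B.~Lv,
Counting nonnegative $k$-sums: The Manickam-Mikl\'os-Singhi conjecture and beyond,
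arXiv:2612.12625 (2026).

\end{thebibliography}

\end{document}
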